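# Zakharov–Shabat equations for relativistic ${\rm GL}(NM,\mathbb C)$ Gaudin models with spins of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trunina and Zotov found a Lax equation for the relativistic ${\rm GL}_{NM}$ Gaudin model with $n$ poles and asked for soliton equations related to all models in their classification. We extend their equation to a 1+1 semi-discrete Zakharov–Shabat equation for all $N,M,n$, all ranks of the spin matrices and every $R$-matrix of their class. Their theorem is the case of fields constant in space. Each pole with a degenerate residue gives an infinite hierarchy of local flows, whose Hamiltonians commute with respect to a quadratic dynamical $r$-matrix bracket. In the elliptic case we prove that there are no other local flows, that the periodic chain of any length is Liouville integrable for generic coupling, and that the local Hamiltonians of a single pole already form a complete set of integrals. The non-relativistic models are treated as well.

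**Contents.** 1. Introduction. 2. $R$-matrices and block operators. 3. Semi-discrete Zakharov–Shabat equations. 4. Poisson structure. 5. Classification of local flows. 6. Complete integrability. 7. Non-relativistic models. Appendices A and B.

## 1 Introduction: field analogues of the classification scheme

**Finite-dimensional models.** In [1] the relativistic elliptic models were arranged into three families, all obtained from one general model. Its variables are $M$ positions of particles and $n$ spin matrices $S^a$ of size $D=NM$, which are the residues of the Lax matrix at points $z_a$. The main result of [1] is a Lax equation for one flow of this model. It was proved for the elliptic $R$-matrix and then for solutions of the associative Yang–Baxter equation. Neither a Poisson structure nor integrability of the general model was established there. The authors also posed the problem of describing soliton equations for all entries of this scheme and of its non-relativistic version [2].

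**Chains and field theories.** The explicit $R$-matrix results known to us concern one pole with a residue of rank one:

| family | finite-dimensional model | known 1+1 version | this paper |
|---|---|---|---|
| I: $N=1$ | (multi)spin Ruijsenaars–Schneider | $n=1$, rank one [3,4] | any $n$ and ranks |
| II: $M=1$ | relativistic top, XYZ chain | $n=1$, rank one [3,5] | any $n$ and ranks |
| III: any $N,M$ | general ${\rm GL}_{NM}$ model | — | any $n$ and ranks |

*Scheme 1*

The closest general construction is Krichever's theory of chains on algebraic curves [6]. It uses Tyurin parameters and provides commuting flows, a symplectic form and theta-function solutions. It also assumes residues of rank one. Non-relativistic field theories were introduced in [7,8]. Explicit equations for $M=1$ and for $N=1$ are given in [9] and [10].

**Hamiltonian description.** Integrability of group-valued Higgs fields on an elliptic curve was studied by algebro-geometric methods in [11]. For $N=1$ and rank one residues, explicit brackets with dynamical positions of poles were recently found in [12,13].

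Several tools used below are known. Our one-site bracket has the form of the dynamical Poisson groupoid [14], and is the classical counterpart of the RLL relations of [15]. Its $r$-matrix and the dynamical Yang–Baxter equation are from [16,17]. Local flows are built from projectors at a degeneration point of the Lax matrix, as in [18,6].

**Purpose of the paper** is to solve the problem posed in [1] for arbitrary $N,M,n$ and arbitrary ranks $r_a$ of the spin matrices. We prove the following.

1. The Lax equation of [1] is the space-independent case of a semi-discrete Zakharov–Shabat equation (Theorem 1).
2. Each pole with $r_a<D$ gives a hierarchy of commuting local Hamiltonian flows (Theorem 2).
3. In the elliptic case these hierarchies exhaust all local flows (Theorem 3).
4. The periodic elliptic chain is Liouville integrable for generic coupling, and the local Hamiltonians of any one such pole are complete (Theorem 4).
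5. The non-relativistic scheme has a field analogue too (Theorem 5).

Theorems 1, 2 and 5 hold for elliptic, trigonometric and rational $R$-matrices. Theorems 3 and 4 are proved only in the elliptic case. Section 2 fixes notation, and Sections 3–7 contain the five theorems in order. Generic properties of elliptic Lax matrices and the $R$-matrix identities are proved in the Appendices.

## 2 $R$-matrices and block operators

### 2.1 Associative Yang–Baxter equation

Let $R^u_{12}(z)\in{\rm Mat}(N,\mathbb C)^{\otimes2}$ be a meromorphic solution of

$$R^u_{12}R^v_{23}=R^v_{13}R^{u-v}_{12}+R^{v-u}_{23}R^u_{13},\qquad R^u_{ab}=R^u_{ab}(x_a-x_b).\tag{2.1}$$

As in [1], we assume the skew-symmetry $R^u_{12}(z)=-R^{-u}_{21}(-z)$ and the expansions

$$\begin{gathered}R^u_{12}(z)=\frac1u\,1\otimes1+r_{12}(z)+O(u),\\ R^u_{12}(z)=\frac{P_{12}}z+R_{12}^{u,(0)}+O(z),\qquad r_{12}(z)=\frac{P_{12}}z+r^{(0)}_{12}+O(z),\end{gathered}\tag{2.2}$$

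where $P_{12}$ is the permutation. The main example is the Baxter–Belavin $R$-matrix [19], see Appendix A. We regard $R$ as an operator on $N\times N$ matrices:

$$\Phi(z,u)X={\rm tr}_2\big(R^u_{12}(z)X_2\big).\tag{2.3}$$

### 2.2 Block operators

A $D\times D$ matrix $X$ consists of $N\times N$ blocks $X^{ij}$, $i,j=1,\dots,M$. For $q,\tilde q\in\mathbb C^M$ put

$$\begin{gathered}E_i=E_{ii}\otimes1_N,\qquad \hat q=\sum_iq_iE_i,\qquad \overline X=\sum_i{\rm tr}(E_iX)E_i,\\ \big(\Phi_{q,\tilde q}(z)X\big)^{ij}=\Phi(z,q_i-\tilde q_j)X^{ij}.\end{gathered}\tag{2.4}$$

A number added to a vector is added to each component. Define operators $\rho_q$ and $\mathfrak m_q$ by

$$\Phi_{q,q-\epsilon}(z)X=\frac1\epsilon\overline X+\rho_q(z)X+\epsilon\,\mathfrak m_q(z)X+O(\epsilon^2).\tag{2.5}$$

So $\rho_q$ acts through $r_{12}(z)$ on the diagonal blocks and through $R_{12}^{q_i-q_j}(z)$ on the others. All these operators commute with left and right multiplication by $E_i$. Both $\Phi_{q,\tilde q}$ and $\rho_q$ have the identity operator as residue at $z=0$. Their constant terms at $z=0$ carry the superscript $(0)$.

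Fix distinct points $z_1,\dots,z_n$ such that these operators are regular at $z_{ab}=z_a-z_b$, $a\ne b$. The one-site Lax matrix is

$$\mathcal L(z)=\sum_{a=1}^n\Phi_{q,\tilde q}(z-z_a)S^a.\tag{2.6}$$

Let $\mathcal L'$ be obtained by differentiating each block $\mathcal L^{ij}$ with respect to $q_i-\tilde q_j$. It is regular at the points $z_a$. The following identity, proved in Appendix B, holds for arbitrary matrices $X,Y$:

$$\begin{aligned}&\big(\rho_q(z-w)X\big)\mathcal L(z)-\mathcal L(z)\big(\rho_{\tilde q}(z-w)Y\big)\\&\quad=\overline X\mathcal L'(z)-\mathcal L'(z)\overline Y+\Phi_{q,\tilde q}(z-w)\big(X\mathcal L(w)-\mathcal L(w)Y\big)\\&\qquad+\sum_a\Phi_{q,\tilde q}(z-z_a)\Big(\big(\rho_q(z_a-w)X\big)S^a-S^a\big(\rho_{\tilde q}(z_a-w)Y\big)\Big).\end{aligned}\tag{2.7}$$

Below ${\rm Res}$ means the sum of residues in $w$ over the finitely many points under consideration.

## 3 Semi-discrete Zakharov–Shabat equations

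### 3.1 General case

The fields are $q_k\in\mathbb C^M$ and $S^a_k\in{\rm Mat}(D,\mathbb C)$, $k\in\mathbb Z$. In this Section one may equally read $k$ as a continuous variable $x$ and $k+1$ as $x+\eta$. Put $\Phi_k=\Phi_{q_k,\,q_{k+1}-\eta}$ and $\rho_k=\rho_{q_k}$. Consider the pair

$$\mathcal L_k(z)=\sum_a\Phi_k(z-z_a)S_k^a,\qquad \mathcal M_k(z)=-\sum_a\rho_k(z-z_a)Y^a_k,\tag{3.1}$$

where $Y^a_k$ are auxiliary matrix fields. The constant terms of $\mathcal L_k$ and $-\mathcal M_k$ at $z_a$ are

$$A^a_k=\Phi_k^{(0)}S^a_k+\sum_{b\ne a}\Phi_k(z_{ab})S_k^b,\qquad B^a_k=\rho_k^{(0)}Y^a_k+\sum_{b\ne a}\rho_k(z_{ab})Y_k^b.\tag{3.2}$$

The field equations are

$$\dot S^a_k=B^a_kS^a_k-S^a_kB^a_{k+1}+Y^a_kA^a_k-A^a_kY^a_{k+1},\tag{3.3}$$

$$Y^a_kS^a_k=S^a_kY^a_{k+1}.\tag{3.4}$$

**Theorem 1.** *Equations (3.3)–(3.4) are equivalent to*

$$\dot{\mathcal L}_k=\mathcal L_k\mathcal M_{k+1}-\mathcal M_k\mathcal L_k+\mu_k\mathcal L'_k-\mathcal L'_k\mu_{k+1},\qquad \mu_k=\dot{\hat q}_k-\sum_a\overline{Y^a_k}.\tag{3.5}$$

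*In particular, for $\dot q_{k,i}=\sum_a{\rm tr}(E_iY^a_k)$ they give the Zakharov–Shabat equation*

$$\dot{\mathcal L}_k(z)=\mathcal L_k(z)\mathcal M_{k+1}(z)-\mathcal M_k(z)\mathcal L_k(z).\tag{3.6}$$

**Proof.** In (2.7) put $X=Y^b_k/(w-z_b)$ and $Y=Y^b_{k+1}/(w-z_b)$. Take the residue at $w=z_b$ and sum over $b$. With $F^a_k$ denoting the r.h.s. of (3.3), this gives

$$\begin{aligned}\mathcal L_k\mathcal M_{k+1}-\mathcal M_k\mathcal L_k=\sum_a\Big(&\overline{Y^a_k}\mathcal L'_k-\mathcal L'_k\overline{Y^a_{k+1}}+\Phi_k(z-z_a)F^a_k\\&-\partial_z\Phi_k(z-z_a)\big(Y^a_kS^a_k-S^a_kY^a_{k+1}\big)\Big).\end{aligned}$$

On the other hand,

$$\dot{\mathcal L}_k=\dot{\hat q}_k\mathcal L'_k-\mathcal L'_k\dot{\hat q}_{k+1}+\sum_a\Phi_k(z-z_a)\dot S^a_k .$$

Hence (3.3)–(3.4) imply (3.5). Conversely, the double poles of (3.5) give (3.4) and the simple poles give (3.3). ∎

### 3.2 Local flows

From now on ${\rm rk}\,S^a_k=r_a\ge1$ for all $k$. Fix a pole $z_a$ with $r=r_a<D$. Write $S^a_k=\xi_k\psi_k$ with matrices of sizes $D\times r$ and $r\times D$, and set

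$$W_k=\psi_{k-1}\xi_k,\qquad \pi_k=\xi_kW_k^{-1}\psi_{k-1}.\tag{3.7}$$

Generically $W_k$ is invertible, and $\pi_k$ projects onto ${\rm Im}\,S^a_k$ along $\ker S^a_{k-1}$. The choice $Y^b_k=\delta^{ab}\pi_k$ solves (3.4). Theorem 1 then gives a closed system with nearest neighbour interaction.

To construct higher flows put $\zeta=w-z_a$ and $\ell_k(\zeta)=\zeta\mathcal L_k(w)=\sum_j\ell_k^{(j)}\zeta^j$. We look for power series $\Xi_k=\xi_k+O(\zeta)$ and $\lambda_k=W_{k+1}+O(\zeta)$ such that

$$\ell_k\Xi_{k+1}=\Xi_k\lambda_k,\qquad \psi_{k-1}\Xi_k=W_k.\tag{3.8}$$

At order $m\ge1$ this means $\psi_{k-1}\Xi_k^{(m)}=0$ and

$$\Xi^{(m)}_kW_{k+1}+\xi_k\lambda^{(m)}_k=\sum_{j=1}^m\ell^{(j)}_k\Xi^{(m-j)}_{k+1}-\sum_{j=1}^{m-1}\Xi^{(j)}_k\lambda^{(m-j)}_k .$$

The solution exists and is unique because $\mathbb C^D=\ker\psi_{k-1}\oplus{\rm Im}\,\xi_k$. Every coefficient depends on finitely many sites.

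The transposed recursion gives $r\times D$ series $\tilde\Psi_k=\psi_{k-1}+O(\zeta)$ with $\tilde\Psi_k\ell_k=\tilde\lambda_k\tilde\Psi_{k+1}$. Put $\Psi_k=(\tilde\Psi_k\Xi_k)^{-1}\tilde\Psi_k$ and $\Pi_k=\Xi_k\Psi_k$. Then

$$\Psi_k\Xi_k=1,\qquad\Psi_k\ell_k=\lambda_k\Psi_{k+1},\qquad \Pi_k=\pi_k+O(\zeta),\qquad \Pi_k\ell_k=\ell_k\Pi_{k+1}.\tag{3.9}$$

For $m\geq0$ define

$$\mathcal M^{(a,m)}_k(z)=-{\rm Res}\,\rho_k(z-w)X_k(w),\qquad X_k=\zeta^{-m-1}\Pi_k(\zeta).\tag{3.10}$$

By (2.7) and (3.9), equation (3.6) with this matrix holds along the local flow

$$\dot{\hat q}_k={\rm Res}\,\overline{X_k},\qquad \dot S^b_k={\rm Res}\Big(\big(\rho_k(z_b-w)X_k\big)S^b_k-S^b_k\big(\rho_{k+1}(z_b-w)X_{k+1}\big)\Big).\tag{3.11}$$

The form of the second equation shows that all ranks are preserved. The corresponding Hamiltonians are defined by

$$\sum_{m\ge0}H^{(a,m)}\zeta^m=\sum_k\log\det\lambda_k(\zeta).\tag{3.12}$$

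The first two are

$$H^{(a,0)}=\sum_k\log\det(\psi_{k-1}\xi_k),\qquad H^{(a,1)}=\sum_k{\rm tr}\big(W_{k+1}^{-1}W_k^{-1}\psi_{k-1}A^a_k\xi_{k+1}\big).$$

### 3.3 Particular cases

**Relativistic Gaudin model.** Let the fields be independent of $k$ and take $Y^a=S^a$. Then (3.4) is trivial, and (3.3) becomes $\dot S^a=[S^a,A^a-B^a]$. With the Fourier symmetry $R^z_{12}(u)P_{12}=R^u_{12}(z)$ assumed in [1], Theorem 1 turns into Theorem 2 of [1], including its additional term. The elliptic $R$-matrix gives Theorem 1 of [1].

**Landau–Lifshitz chains.** For $M=n=1$ and $Y_k=\pi_k$ we have $\dot q_k=r$, so one can set $q_k=q_{k+1}$. For $r=1$ equation (3.3) is then the equation found in [5].

**Spin Ruijsenaars–Schneider field theory.** Let $N=n=1$ and $Y_k=\pi_k$ in the elliptic case. Write $\chi=\vartheta'/\vartheta$, with the convention $\chi(0)=0$. Then $\dot q_{k,i}=\pi_k^{ii}$ and

$$\begin{aligned}\dot S_k^{ij}=\sum_l\Big[&\pi_k^{il}S_k^{lj}\big(\chi(q_{k,i}-q_{k,l})+\chi(q_{k,l}-q_{k+1,j}+\eta)\big)\\&-S_k^{il}\pi_{k+1}^{lj}\big(\chi(q_{k+1,l}-q_{k+1,j})+\chi(q_{k,i}-q_{k+1,l}+\eta)\big)\Big].\end{aligned}$$

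For $r=1$ the Lax matrices are those of [3] up to diagonal factors.

**Residues of full rank.** If all $r_a=D>1$, Section 3.2 does not apply directly. In the elliptic case, suppose that all $\det\mathcal L_k$ have a common simple zero $w_0$. Multiplication of $\mathcal L_k$ by $\vartheta(z-z_1)/\vartheta(z-w_0)$ does not change (3.6). By (A.2) the result again has the form (3.1), with $\eta$ replaced by $\eta+N(w_0-z_1)$. The pole $z_1$ is replaced by $w_0$, where the residue has rank $D-1$. So these models also have local hierarchies.

## 4 Poisson structure

Define the dynamical $r$-matrix by ${\rm tr}_2(\mathbf r_{12}(q,z)X_2)=\rho_q(z)X$. On the space of matrices (2.6), with $q$ and $\tilde q$ independent, set

$$\begin{gathered}\{\mathcal L_1(z),\mathcal L_2(w)\}=\mathcal L_1(z)\mathcal L_2(w)\,\mathbf r_{12}(\tilde q,z-w)-\mathbf r_{12}(q,z-w)\,\mathcal L_1(z)\mathcal L_2(w),\\ \{\mathcal L(z),q_i\}=E_i\mathcal L(z),\qquad\{\mathcal L(z),\tilde q_i\}=\mathcal L(z)E_i .\end{gathered}\tag{4.1}$$

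Here $1,2$ are tensor indices, and all $q_i,\tilde q_j$ commute.

For the periodic chain take $K\ge1$ commuting copies of this space, $k\in\mathbb Z/K\mathbb Z$. Impose the commuting constraints

$$q_{k,i}-\tilde q_{k-1,i}-\eta=0.\tag{4.2}$$

They generate the *gauge flows* $\delta\mathcal L_k=\mathcal L_k\beta_{k+1}-\beta_k\mathcal L_k$, where $\beta_k=\sum_i\beta_{k,i}E_i$. Let $\mathcal P$ be the constraint surface with fixed ranks $r_a$. The reduced bracket is defined on gauge invariant functions on $\mathcal P$, and Hamiltonian flows are defined up to gauge flows. The monodromy matrix and its spectral invariants $e_j$ are

$$T(z)=\mathcal L_1(z)\cdots\mathcal L_K(z),\qquad\det(\kappa-T(z))=\kappa^D+\sum_{j=1}^D(-1)^je_j(z)\kappa^{D-j},\tag{4.3}$$

where the subscripts now label sites.

**Theorem 2.** *Formulae (4.1) define a Poisson structure, which restricts to fixed ranks of the residues. After the reduction (4.2):*

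1. *The spectral invariants are in involution.*
2. *The functions $H^{(a,m)}$ are spectral invariants and generate the flows (3.11).*
3. *The function $\sum_a{\rm tr}(S_1^a\cdots S^a_K)$ generates (3.6) with $Y^a_k=S^a_kS^a_{k+1}\cdots S^a_{k+K-1}$. For $K=1$ this is the flow of [1].*

**Proof.** *The bivector.* According to (4.1), the function $F={\rm tr}(G\mathcal L(w))$ generates the variation $\delta_F=\{F,\cdot\}$ given by

$$\delta_F\mathcal L(z)=\big(\rho_q(z-w)X\big)\mathcal L(z)-\mathcal L(z)\big(\rho_{\tilde q}(z-w)Y\big),\qquad \delta_F\hat q=\overline X,\qquad\delta_F\hat{\tilde q}=\overline Y,\tag{4.4}$$

with $X=\mathcal L(w)G$ and $Y=G\mathcal L(w)$. Since $X\mathcal L(w)=\mathcal L(w)Y$, identity (2.7) shows that this is a tangent vector to the space (2.6). Moreover $\delta_FS^a$ has the form $CS^a-S^aC'$, so the ranks are preserved. The same is clear for $F=q_i$ and $F=\tilde q_i$.

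The differentials of these functions span the cotangent space. By (B.2), $\delta_FF'=-\delta_{F'}F$. Hence any relation $\sum c_F\,dF=0$ at a point implies $\sum c_F\,\delta_F=0$ there. So (4.1) defines a bivector.

*Jacobi identity.* The flows of $q_i$ and $\tilde q_i$ preserve (4.1), because $E_i\otimes1+1\otimes E_i$ commutes with $\mathbf r_{12}$. It remains to consider three Lax matrices. Let $\mathbf L$ be their tensor product, $\tilde{\mathbf r}=\mathbf r(\tilde q)$ and $\nabla_3=\sum_i(E_i)_3\,\partial_i$, where $\partial_i$ acts on the dynamical argument. Then

$$\begin{aligned}\{\{\mathcal L_1,\mathcal L_2\},\mathcal L_3\}={}&\big(\mathbf r_{12}(\mathbf r_{13}+\mathbf r_{23})+\nabla_3\mathbf r_{12}\big)\mathbf L+\mathbf L\big((\tilde{\mathbf r}_{13}+\tilde{\mathbf r}_{23})\tilde{\mathbf r}_{12}-\nabla_3\tilde{\mathbf r}_{12}\big)\\&-(\mathbf r_{13}+\mathbf r_{23})\mathbf L\tilde{\mathbf r}_{12}-\mathbf r_{12}\mathbf L(\tilde{\mathbf r}_{13}+\tilde{\mathbf r}_{23}).\end{aligned}$$

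In the cyclic sum the second line cancels by skew-symmetry. The first line gives $\mathcal C(q)\mathbf L-\mathbf L\,\mathcal C(\tilde q)$, where

$$\mathcal C=[\mathbf r_{12},\mathbf r_{13}]+[\mathbf r_{12},\mathbf r_{23}]+[\mathbf r_{13},\mathbf r_{23}]+\nabla_3\mathbf r_{12}-\nabla_2\mathbf r_{13}+\nabla_1\mathbf r_{23}.\tag{4.5}$$

This expression vanishes, as shown in Appendix B.

*The flows.* Consider a covector $\sum_k{\rm Res}\,{\rm tr}(G_k\,d\mathcal L_k(w))$, where $G_k(w)$ are Laurent series. Suppose that $\mathcal L_kG_k$ and $G_{k-1}\mathcal L_{k-1}$ have the same principal parts. By (4.4), its Hamiltonian vector is tangent to $\mathcal P$ and is given by (3.6) with

$$\mathcal M_k(z)=-{\rm Res}\,\rho_k(z-w)\big(\mathcal L_k(w)G_k(w)\big),\qquad\dot{\hat q}_k={\rm Res}\,\overline{\mathcal L_kG_k}.\tag{4.6}$$

This applies to ${\rm Res}\,{\rm tr}(\Gamma\,dT)$ whenever $[T,\Gamma]$ is regular, with $G_k=\mathcal L_{k+1}\cdots\mathcal L_K\Gamma\mathcal L_1\cdots\mathcal L_{k-1}$. In that case

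$$\dot T=[T,\mathcal M_1],\qquad\mathcal M_1(z)=-{\rm Res}\,\rho_1(z-w)\big(T(w)\Gamma(w)\big).\tag{4.7}$$

The differentials of the spectral invariants are of this type, which proves statement 1. Statement 3 is the case $\Gamma=(w-z_a)^{K-1}$ near each $z_a$.

By (3.8), $\zeta^KT\,\Xi_1=\Xi_1\lambda_1\cdots\lambda_K$. Let $\kappa_1,\dots,\kappa_r$ be the eigenvalues of $T$ which grow as $\zeta^{-K}$. Then

$$\sum_mH^{(a,m)}\zeta^m=\sum_{i=1}^{r}\log\big(\zeta^K\kappa_i(z_a+\zeta)\big),\tag{4.8}$$

so the $H^{(a,m)}$ are spectral invariants. Next, $\lambda_k=\Psi_k\ell_k\Xi_{k+1}$ and (3.8)–(3.9) give

$$d\log\det\lambda_k={\rm tr}\big(\Xi_{k+1}\lambda_k^{-1}\Psi_k\,d\ell_k\big)+{\rm tr}(d\Psi_k\,\Xi_k)+{\rm tr}(\Psi_{k+1}\,d\Xi_{k+1}).$$

The last two terms cancel in the sum over $k$, since $\Psi_k\Xi_k=1$. Thus $dH^{(a,m)}$ corresponds to $G_k=\zeta^{-m}\Xi_{k+1}\lambda_k^{-1}\Psi_k$. For this choice $\mathcal L_kG_k=G_{k-1}\mathcal L_{k-1}=\zeta^{-m-1}\Pi_k$, and (4.6) becomes (3.10). ∎

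## 5 Classification of local flows

In Sections 5 and 6 the $R$-matrix is elliptic, and points are taken modulo the lattice of periods. On the infinite chain with fixed ranks $r_a$ consider

$$\mathcal M_k(z)=\beta_k-{\rm Res}\,\rho_k(z-w)X_k(w),\qquad\beta_k=\sum_i\beta_{k,i}E_i,\tag{5.1}$$

where $X_k$ are arbitrary principal parts at finitely many fixed points. This is the general meromorphic matrix with the type of quasi-periodicity that $\mathcal M_k$ has in (3.1).

A quantity is called *local* if it is a meromorphic function, the same for all $k$, of finitely many $q_{k+j}$ and $S^a_{k+j}$. We say that (5.1) defines a *local flow* if its coefficients are local and the r.h.s. of (3.6) is tangent to the phase space.

**Theorem 3.** *Every local flow is given by a finite sum*

$$\mathcal M_k(z)=\sum_{a:\,r_a<D}\ \sum_{m\ge0}c_{a,m}\mathcal M^{(a,m)}_k(z)+f(z)1_D+\beta_k$$

*with constant $c_{a,m}$ and a scalar function $f$ independent of the fields. The flows (3.11) are linearly independent modulo local gauge flows.*

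By Lemma A(a), generically $\mathcal L_k^{-1}$ is holomorphic at $z_a$. Its value $\check S^a_k$ has image $\ker S^a_k$ and kernel ${\rm Im}\,S^a_k$.

**Lemma 1.** *Let $Z_k$ be $\mathcal L_k(w)$ at a fixed regular point $w$, or $S^a_k$, or the transpose of $\check S^a_k$ for $r_a<D$. If a local matrix $X_k$ satisfies $X_kZ_k=Z_kX_{k+1}$, then $X_kZ_k=cZ_k$ with a constant $c$.*

**Proof.** Write $S_k$ for the collection of all $S^a_k$. In each case $Z_k$ depends only on $(q_k,S_k,q_{k+1})$, and generically $\mathbb C^D=\ker Z_k\oplus{\rm Im}\,Z_{k+1}$. Put $F_k=X_kZ_k=Z_kX_{k+1}$. Then

$$F_kZ_{k+1}=Z_kF_{k+1},\qquad{\rm Im}\,F_k\subset{\rm Im}\,Z_k,\qquad\ker F_k\supset\ker Z_k.\tag{5.2}$$

So, given $Z_k$ and $Z_{k+1}$, each of $F_k$ and $F_{k+1}$ determines the other.

Order the variables as $\dots,q_k,S_k,q_{k+1},S_{k+1},\dots$. Suppose that the last variable on which $F_k$ depends comes after $q_{k+1}$. Then $F_{k+1}$ depends on a variable absent from $F_k$, $Z_k$ and $Z_{k+1}$, which is impossible. The same argument works at the left end. Hence $F_k$ depends only on $(q_k,S_k,q_{k+1})$.

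Fix generic values of all $q$. As $S_{k+1}$ varies, the images of $Z_{k+1}$ span $\mathbb C^D$. So $\sum_jZ_{k+1}^{[j]}N_j=1$ for finitely many values $S^{[j]}_{k+1}$ and some matrices $N_j$. By (5.2), $F_k=Z_kC$, where $C=\sum_jF^{[j]}_{k+1}N_j$ is independent of $S_k$. Substituting back gives $Z_k(CZ_{k+1}-F_{k+1})=0$. The kernels of $Z_k$ have zero intersection as $S_k$ varies, so $F_{k+1}=CZ_{k+1}$.

Therefore $F_k=Z_kC=C'Z_k$, with $C$ and $C'$ independent of $S_k$. If $Z_k$ is degenerate, $C'$ preserves its image. This image is a generic proper nonzero subspace, so $C'$ is scalar. If $Z_k$ is invertible, its values span all matrices, and again $C'$ is scalar. For $Z_k=\mathcal L_k(w)$ we use here that $\Phi_k(w-z_1)$ is invertible for generic $q$, by (A.1).

Thus $F_k=c(q_k,q_{k+1})Z_k$. Now (5.2) gives $c(q_k,q_{k+1})=c(q_{k+1},q_{k+2})$, so $c$ is constant. ∎

**Proof of Theorem 3.** Let $\mathcal M_k$ have a pole of order $p$ at $w$, with leading coefficient $X_k$.

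If $w$ is not one of the $z_a$, then $\dot{\mathcal L}_k$ is regular at $w$. Hence $X_k\mathcal L_k(w)=\mathcal L_k(w)X_{k+1}$, and $X_k$ is a constant scalar by Lemma 1.

If $w=z_a$, then $\dot{\mathcal L}_k$ has at most a simple pole there, and

$$\frac d{dt}\mathcal L_k^{-1}=\mathcal L_k^{-1}\mathcal M_k-\mathcal M_{k+1}\mathcal L_k^{-1}$$

is regular. Hence $X_kS^a_k=S^a_kX_{k+1}$ and $\check S^a_kX_k=X_{k+1}\check S^a_k$. By Lemma 1, $X_k$ equals a constant $c$ on ${\rm Im}\,S^a_k$ and a constant $c'$ on $\ker S^a_{k-1}$. So $X_k=c'+(c-c')\pi_k$ if $r_a<D$, and $X_k=c$ if $r_a=D$.

In each case we lower the order of the pole by subtracting a scalar function and, if needed, a constant multiple of $\mathcal M^{(a,p-1)}_k$. The remainder is again a local flow. After finitely many steps only $\beta_k$ is left.

Finally, suppose that a nontrivial combination $\mathcal M_k$ of the matrices (3.10) generates the gauge flow of a local $\beta_k$. By Lemma 1, $\mathcal M_k(w)-\beta_k$ is scalar at every regular point $w$. But its leading coefficient at some $z_a$ is a nonzero multiple of $\pi_k$, which is not scalar. ∎

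## 6 Complete integrability

We return to the periodic chain. Put

$$\mathcal N=K\sum_ar_a,\qquad g=1+\frac K2\sum_ar_a(2D-r_a-1).\tag{6.1}$$

The gauge group $(\mathbb C^*)^{KM}$ acts on $\mathcal P$ with generic stabilizer $\mathbb C^*$. So the reduced phase space has dimension

$$1+K\sum_ar_a(2D-r_a)=2g+\mathcal N-1 .$$

The function $e_j$ has poles of order at most $K\min(j,r_a)$ at $z_a$. By (A.2), it is 1-periodic and is multiplied by $e^{-2\pi{\rm i}jK\eta/N}$ under $z\to z+\tau$. Let $\mathcal B$ be the vector space of all collections $(e_1,\dots,e_D)$ with these properties. By the Riemann–Roch theorem,

$$\dim\mathcal B=K\sum_a\sum_{j=1}^D\min(j,r_a)=g+\mathcal N-1.\tag{6.2}$$

**Theorem 4.** *Let $K,N,M,n$ and the ranks $r_a$ be arbitrary, and let $\eta$ be generic. At generic points of the reduced phase space:*

1. *The bracket has rank $2g$. The zeros $w_1,\dots,w_{\mathcal N}$ of $\det T$ provide $\mathcal N-1$ independent Casimir functions.*
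2. *The map (4.3) to $\mathcal B$ is a submersion. It gives $g$ independent commuting integrals on the symplectic leaf.*
3. *For any one pole with $r_a<D$, the differentials $dH^{(a,m)}$, $m\ge0$, span the differentials of all spectral invariants.*

Call a matrix *cyclic* if each of its eigenvalues has a single Jordan block. The main step is to show that $T$ is cyclic at all values of the spectral parameter simultaneously.

**Lemma 2.** *For almost every point of $\mathcal P$, the matrix $T(w)$ is cyclic for all $w\notin\{z_a\}$, and every nonzero eigenvalue of $T^{-1}(z_a)$ has a single Jordan block.*

**Proof.** We work on the set where Lemma A holds. The zeros of $\det T$ are simple, so a zero eigenvalue of $T(w)$ has a single block. Only nonzero eigenvalues need attention.

Suppose that the statement fails on a set of positive measure. The pairs $(p,w)$, $p\in\mathcal P$, at which it fails form a countable union of complex manifolds with constant Jordan type. By Sard's theorem, one of them has a local holomorphic section $w(p)$ over an open subset of $\mathcal P$. Put $U=T(w)$, or $U=T^{-1}(w)$ if $w=z_a$.

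The Jordan type is constant along the section. Hence any variation of $U$ along it has the form $[U,C]+\sum_jc_jP_j$, where $P_j$ are the spectral projectors of $U$. It follows that

$${\rm tr}(A\,\delta U)=0\quad\text{whenever}\quad[A,U]=0\ \text{ and }\ {\rm tr}(AP_j)=0\ \text{ for all }j.\tag{6.3}$$

Take two Jordan blocks with the same eigenvalue $\kappa\neq0$. Identify them with $\mathbb C[t]/t^l$ and $\mathbb C[t]/t^m$, where $l\ge m$ and $t=U-\kappa$. Define three operators:

- $A_+$ is the natural projection from the first block to the second;
- $A_-$ is multiplication by $t^{l-m}$ from the second block to the first;
- $A_0$ is the projector onto the first block, minus the multiple of the spectral projector of $\kappa$ which makes it traceless.

They satisfy the conditions in (6.3). Their commutators $[A_0,A_\pm]=\mp A_\pm$ and $[A_-,A_+]$ are linearly independent, since the last one is block-diagonal and equals $t^{l-m}\ne0$ on the first block. So no two independent elements of their span commute.

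Choose independent $A,A'$ in this span which satisfy the linear condition ${\rm tr}(A\,\partial_wT^{\pm1}(w))=0$. By (6.3), the function ${\rm tr}(AT^{\pm1}(w))$, with $A$ and $w$ frozen, has zero differential on $\mathcal P$ at $p$. Its Hamiltonian vector is therefore a gauge vector.

This differential equals ${\rm Res}\,{\rm tr}(\Gamma\,dT)$ with $\Gamma=\zeta^{-1}A$ or $\Gamma=-\zeta^{-1}T^{-1}AT^{-1}$, where $\zeta$ is the local coordinate at $w$. Both $T\Gamma$ and $\Gamma T$ have principal part $\pm\zeta^{-1}UA$. By (4.7), the matrix $\rho_1(z-w)(UA)+\beta$ commutes with $T(z)$ for a suitable constant $\beta$. The same is true for $A'$.

Since $T(z)$ has simple spectrum for generic $z$, these two matrices commute with each other. Their leading terms at $z=w$ give $U^2[A,A']=0$. As $\kappa\ne0$, we get $[A,A']=0$, a contradiction. ∎

**Proof of Theorem 4.** Fix a point at which Lemmas A and 2 hold, and let $b\in\mathcal B$ be its image.

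*Step 1: Hamiltonians with trivial flow.* Let $H$ be a linear function on $\mathcal B$ whose Hamiltonian vector at this point is a gauge vector. We claim that there are numbers $c_\alpha$ such that

$$H(\delta b)=\sum_{\alpha=1}^{\mathcal N}c_\alpha\,\delta w_\alpha\qquad\text{for all }\delta b\in\mathcal B.\tag{6.4}$$

Write $H$ as a combination of the values $e_j(w)$ at finitely many points $w$ where $T$ is finite, invertible and has simple spectrum. Then $dH=\sum_w{\rm tr}(\Gamma_w\,dT(w))$ with $[\Gamma_w,T(w)]=0$. By (4.7), for a suitable $\beta=\sum_i\beta_iE_i$ the matrix

$$Z(z)=\beta+\sum_w\rho_1(z-w)\big(T(w)\Gamma_w\big)$$

commutes with $T(z)$. A gauge vector does not move $q_1$, so $\sum_w\overline{T(w)\Gamma_w}=0$. By (A.2), shifts of $z$ by periods then conjugate $Z$ by the same matrices as $T$.

Let $\kappa_i(z)$ and $h_i(z)$ be the eigenvalues of $T$ and $Z$ on their common eigenvectors. Any $\delta b\in\mathcal B$ defines variations $\delta\kappa_i$ of the roots of (4.3). The sum

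$$\Omega(z)=\sum_{i=1}^Dh_i(z)\,\frac{\delta\kappa_i(z)}{\kappa_i(z)}$$

is an elliptic function. Its residues at the chosen points $w$ add up to $H(\delta b)$. We now find its other residues.

Near any other point different from the $z_a$, the matrix $T$ is cyclic and $Z$ is holomorphic. So $Z=\sum_{j=0}^{D-1}f_j(z)T^j$ with holomorphic $f_j$, and

$$\Omega=f_0\,\delta\log e_D+\sum_{j\ge1}\frac{f_j}j\,\delta\sum_i\kappa_i^j.\tag{6.5}$$

This has poles only at the zeros $w_\alpha$, with residues $-f_0(w_\alpha)\delta w_\alpha$.

At $z_a$ both $e_{r_a}$ and $e_D$ have poles of order exactly $Kr_a$. Hence, for all elements of $\mathcal B$ close to $b$, the polynomial (4.3) splits holomorphically into two factors. One has $r_a$ roots of order $\zeta^{-K}$, and the other has finite nonzero roots. The matrices $T$ and $Z$ split into two blocks accordingly. The first block of $\zeta^KT$ is holomorphic, invertible and cyclic at $z_a$ by Lemma A(c). The second block of $T$ has the same properties by Lemmas A(a) and 2. Applying (6.5) to each block shows that $\Omega$ is regular at $z_a$.

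The sum of all residues of $\Omega$ vanishes, which gives (6.4).

*Step 2: counting.* By Abel's theorem, $\sum_\alpha\delta w_\alpha=0$ on $\mathcal B$. So the functions (6.4) form a space of dimension at most $\mathcal N-1$. By (6.2), the Hamiltonian vectors of the spectral invariants span a space of dimension at least $g$ modulo gauge vectors. This space is isotropic by Theorem 2. Hence the rank of the bracket is at least $2g$.

Formula (4.4) with generic $w$ shows that $\delta_F\det\mathcal L_k$ vanishes at the zeros of $\det\mathcal L_k$. The same holds for $F=q_i$ and $F=\tilde q_i$. Thus the $w_\alpha$ are Casimir functions. By Lemma A(b), $\mathcal N-1$ of them are independent, so the rank is at most $2g$.

If $dH=0$ on $\mathcal P$, then (6.4) and Lemma A(b) force all $c_\alpha$ to be equal, and hence $H=0$. So the map to $\mathcal B$ is a submersion. These are maximal rank conditions, so they hold at generic points. This proves statements 1 and 2.

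*Step 3: local Hamiltonians.* By (4.8) and Hensel's lemma, the $dH^{(a,m)}$ are pullbacks of rational 1-forms on $\mathcal B$. Suppose that these forms do not span the generic cotangent space. Then a nonzero rational vector field $v$ on $\mathcal B$ annihilates all of them. Thus

$$\sum_{i\in I}v\big(\log\kappa_i(z)\big)=0\tag{6.6}$$

for $z$ near $z_a$, where $I$ is the set of the $r_a$ large roots.

Fix a generic such $z$. The linear map $b\mapsto(e_1(z),\dots,e_D(z))$ is onto $\mathbb C^D$. So analytic continuation in $b$ realizes every permutation of the roots, and (6.6) holds for all subsets $I$ of size $r_a$. Since $0<r_a<D$, every term $v(\log\kappa_i)$ vanishes. Then $v(e_j(z))=0$ for all $j$ and $z$, that is, $v=0$. This contradiction, together with statement 2, proves statement 3. ∎

For $K=1$ and $r_a<D$, statement 3 shows that the Hamiltonian of the model of [1] is locally a function of finitely many $H^{(a,m)}$. Therefore a generic trajectory of that model is, up to gauge, a space-independent solution of a local flow. The coefficients of this flow depend on the values of the integrals.

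## 7 Non-relativistic models

Here $R$ is again any $R$-matrix from Section 2. The fields $q,p\in\mathbb C^M$ and $S^a$ depend on a continuous variable $x$. The eigenvalues of each $S^a$ are constant. We impose the constraint

$$\partial_x\hat q+\sum_a\overline{S^a}={\rm const}\cdot1_D\tag{7.1}$$

and set

$$U(z)=\hat p+\sum_a\rho_q(z-z_a)S^a,\qquad V(z)=-{\rm Res}\,\rho_q(z-w)X(w),\tag{7.2}$$

where $X$ is a Laurent series solving $\partial_xX+[U(w),X]=0$.

Local solutions come from the standard formal diagonalization [20]. Let $\pi$ be a spectral projector of $S^a$, and pass to a frame in which it is constant. The operator ${\rm ad}\,S^a$ is invertible on the blocks which are off-diagonal with respect to $\pi$. So a gauge transformation $G=1+O(\zeta)$, $\zeta=w-z_a$, removes these blocks from $\partial_x+U(w)$ order by order. Each order involves finitely many derivatives of the fields. Then $X=\zeta^{-m-1}G\pi G^{-1}$ is a solution for every $m\ge0$.

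The equations of motion are

$$\dot{\hat q}={\rm Res}\,\overline X,\qquad\dot S^a={\rm Res}\,[\rho_q(z_a-w)X,S^a],\qquad\dot{\hat p}=\sum_a{\rm Res}\,\overline{[\mathfrak m_q(z_a-w)X,S^a]}.\tag{7.3}$$

**Theorem 5.** *The flows (7.3) preserve the conjugacy classes of $S^a$ and the constraint (7.1). On this constraint $\partial_tU=\partial_xV+[U,V]$.*

**Proof.** The first claim follows from the form of $\dot S^a$. By (B.2),

$$\overline{[\rho_q(z_a-w)X,S^a]}=\overline{[\rho_q(w-z_a)S^a,X]}.$$

Also $\overline{[\hat p,X]}=0$. So the time derivative of the l.h.s. of (7.1) equals ${\rm Res}\,\overline{\partial_xX+[U(w),X]}=0$.

Next, (B.3) and (B.4) give

$$\begin{aligned}\partial_xV+[U,V]={}&-{\rm Res}\Big(\rho_q(z-w)\big(\partial_xX+[U(w),X]\big)+\big[\partial_x\hat q+\textstyle\sum_a\overline{S^a},\,\mathfrak m_q(z-w)X\big]\Big)\\&+\sum_a{\rm Res}\Big(\rho_q(z-z_a)[\rho_q(z_a-w)X,S^a]+[\overline X,\mathfrak m_q(z-z_a)S^a]+\overline{[\mathfrak m_q(z_a-w)X,S^a]}\Big).\end{aligned}$$

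The first line vanishes. By (7.3) and (B.4), the second line is $\partial_tU$. ∎

For diagonalizable $S^a$, take the flows with $m=0$ and sum them with the eigenvalues of $S^a$ as weights. This gives $V=-\rho_q(z-z_a)S^a$, the field analogue of the $a$-th Gaudin flow of [2].

## 8 Appendix A: elliptic Lax matrices

Let $\vartheta$ be the odd theta function on $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, and

$$\phi(z,u)=\frac{\vartheta'(0)\vartheta(z+u)}{\vartheta(z)\vartheta(u)}.$$

Let $Q={\rm diag}(e^{2\pi{\rm i}j/N})$, and let $\Lambda$ be the cyclic shift with $\Lambda Q=e^{2\pi{\rm i}/N}Q\Lambda$. The Baxter–Belavin $R$-matrix corresponds to

$$\Phi(z,u)\,Q^{\alpha_1}\Lambda^{\alpha_2}=e^{2\pi{\rm i}\alpha_2z/N}\,\phi\Big(z,\frac{\alpha_1+\alpha_2\tau+u}N\Big)\,Q^{\alpha_1}\Lambda^{\alpha_2}.\tag{A.1}$$

Under $z\to z+1$ the matrices $\mathcal L_k(z)$ and $\rho_k(z)X$ are conjugated by $1_M\otimes Q$. With $\Lambda_k={\rm diag}(e^{2\pi{\rm i}q_{k,i}/N})\otimes\Lambda$ we have

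$$\begin{gathered}\mathcal L_k(z+\tau)=e^{-2\pi{\rm i}\eta/N}\Lambda_k^{-1}\mathcal L_k(z)\Lambda_{k+1},\\ \rho_k(z+\tau)X=\Lambda_k^{-1}\big(\rho_k(z)X\big)\Lambda_k-\frac{2\pi{\rm i}}N\overline X.\end{gathered}\tag{A.2}$$

**Lemma A.** (a) *For a generic matrix (2.6) with residues of ranks $r_a$, the function $\det\mathcal L$ has a pole of order exactly $r_a$ at $z_a$ and is nonzero at a prescribed regular point. The matrix $\mathcal L^{-1}$ is holomorphic at $z_a$. Its value there has image $\ker S^a$ and kernel ${\rm Im}\,S^a$.*

*For generic $\eta$ and a generic point of $\mathcal P$, property* (a) *holds at every site, and moreover:*

(b) *$\det T$ has $\mathcal N$ simple zeros, and their differentials span a space of dimension $\mathcal N-1$;*

(c) *$S^a_1\cdots S^a_K$ has $r_a$ distinct nonzero eigenvalues;*

(d) *$T(z)$ has simple spectrum for generic $z$.*

**Proof.** The parameter spaces are connected, and each property fails on an analytic subset. So one example for each property is enough.

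Take circulant $D\times D$ matrices $S^a_k$ with positive eigenvalues $\nu^a_{k,1},\dots,\nu^a_{k,r_a}$ on the first $r_a$ Fourier vectors, and zero on the rest. Let the $\nu$'s be generic with total sum $KM$. Then (c) holds. All diagonal entries of a circulant matrix are equal, so

$$\sum_a\overline{S^a_k}=s_k1_D,\qquad s_k=\frac1M\sum_{a,j}\nu^a_{k,j},\qquad\sum_ks_k=K .$$

We can therefore choose periodic $q_k$ with $q_{k,i}-q_{k+1,i}+\eta=\eta s_k$ for all $i$.

Let $\eta\to0$. By (2.5), $\eta\mathcal L_k(z)\to1$ away from the poles, and

$$\eta\mathcal L_k(z_a+\eta v)\to1+S^a_k/v .$$

The convergence is locally uniform in $v\neq0$ and in the $\nu$'s. Hence $\det\mathcal L_k$ has simple zeros at $z_a-\eta\big(\nu^a_{k,j}+o(1)\big)$. By (A.2) it has as many zeros as poles, and the order of the pole at $z_a$ is at most $r_a$. So these orders equal $r_a$, and there are no further zeros. The $\nu$'s obey a single relation, which gives (b).

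The adjugate of $\mathcal L$ has a pole of order at most $r_a$, so $\mathcal L^{-1}$ is holomorphic at $z_a$. Let $\check S^a$ be its value. Expanding $\mathcal L\mathcal L^{-1}=\mathcal L^{-1}\mathcal L=1$ gives $S^a\check S^a=\check S^aS^a=0$ and ${\rm rk}\,\check S^a\ge D-r_a$. This completes (a).

For (d) it suffices to find an example in the closure of $\mathcal P$. Take $q_k=q$, $S^a_k=0$ for $a>1$, and $(S_k^1)^{ij}=\sqrt{\sigma_i\sigma_j}\,E_{NN}$ with distinct $\sigma_i>0$. Then $T=\mathcal L^K$ and

$$\eta\mathcal L(z_1+z)=\sum_i\sigma_iE_i+\eta\,\rho_q(z)S^1+O(\eta^2).$$

Since $E_{NN}=\frac1N\sum_bQ^b$, the $i$-th diagonal block of $\rho_q(z)S^1$ is $\sigma_i\,{\rm diag}(f_1,\dots,f_N)$, where

$$f_j(z)=\frac1N\Big(\frac{\vartheta'(z)}{\vartheta(z)}+\sum_{b=1}^{N-1}e^{2\pi{\rm i}jb/N}\phi(z,b/N)\Big).$$

The functions $\phi(z,b/N)$ have different multipliers and so are linearly independent. Thus the $f_j$ are distinct. The eigenvalues of $\eta\mathcal L$ are $\sigma_i(1+\eta f_j)+o(\eta)$. Their $K$-th powers are distinct for generic $z$ and small $\eta$. ∎

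## 9 Appendix B: $R$-matrix identities

**Addition formula.** Exchange the indices 1 and 2 in (2.1) and use skew-symmetry:

$$R^u_{12}(z-a)R^v_{13}(z-b)=R^v_{23}(a-b)R^{u+v}_{12}(z-a)+R^{u+v}_{13}(z-b)R^u_{32}(b-a).$$

Multiply by $X_2Y_3$ and take ${\rm tr}_{23}$. Applying the result to each product of blocks gives, for any $s\in\mathbb C^M$,

$$\begin{aligned}\big(\Phi_{q,s}(z-a)X\big)\big(\Phi_{s,\tilde q}(z-b)Y\big)={}&\Phi_{q,\tilde q}(z-a)\Big(X\,\big(\Phi_{s,\tilde q}(a-b)Y\big)\Big)\\&+\Phi_{q,\tilde q}(z-b)\Big(\big(\Phi_{q,s}(b-a)X\big)\,Y\Big).\end{aligned}\tag{B.1}$$

Skew-symmetry reads ${\rm tr}(Y\,\Phi_{q,\tilde q}(z)X)=-{\rm tr}(X\,\Phi_{\tilde q,q}(-z)Y)$. By (2.5) it implies

$${\rm tr}\big(Y\rho_q(z)X\big)=-{\rm tr}\big(X\rho_q(-z)Y\big),\qquad{\rm tr}\big(Y\mathfrak m_q(z)X\big)={\rm tr}\big(X\mathfrak m_q(-z)Y\big).\tag{B.2}$$

**Proof of (2.7).** Write $\Phi=\Phi_{q,\tilde q}$. In (B.1) put $s=q-\epsilon$, take the summands of $\mathcal L$ as the second factor, and collect the terms of order $\epsilon^0$:

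$$\big(\rho_q(z-w)X\big)\mathcal L(z)=\overline X\mathcal L'(z)+\Phi(z-w)\big(X\mathcal L(w)\big)+\sum_a\Phi(z-z_a)\Big(\big(\rho_q(z_a-w)X\big)S^a\Big).$$

Similarly, put $s=\tilde q+\epsilon$ and take the summands of $\mathcal L$ as the first factor:

$$\mathcal L(z)\big(\rho_{\tilde q}(z-w)Y\big)=\mathcal L'(z)\overline Y+\Phi(z-w)\big(\mathcal L(w)Y\big)+\sum_a\Phi(z-z_a)\Big(S^a\big(\rho_{\tilde q}(z_a-w)Y\big)\Big).$$

The difference of these two formulae is (2.7).

**Dynamical Yang–Baxter equation.** In (B.1) put $s=q-\epsilon$ and $\tilde q=q-2\epsilon$, and omit the index $q$. By (B.2), $\overline{X\,(\mathfrak m(a-b)Y)}=\overline{(\mathfrak m(b-a)X)\,Y}$. The terms of order $\epsilon^0$ then give

$$\begin{aligned}\big(\rho(z-a)X\big)\big(\rho(z-b)Y\big)={}&\rho(z-a)\big(X(\rho(a-b)Y)\big)+\rho(z-b)\big((\rho(b-a)X)Y\big)\\&+\big(\mathfrak m(z-a)X\big)\overline Y+\overline X\big(\mathfrak m(z-b)Y\big)+\overline{X(\mathfrak m(a-b)Y)}.\end{aligned}$$

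Subtract the same identity with $(X,a)$ and $(Y,b)$ exchanged:

$$\begin{aligned}{}[\rho(z-a)X,\rho(z-b)Y]={}&\rho(z-a)[X,\rho(a-b)Y]+\rho(z-b)[\rho(b-a)X,Y]\\&+[\mathfrak m(z-a)X,\overline Y]+[\overline X,\mathfrak m(z-b)Y]+\overline{[X,\mathfrak m(a-b)Y]}.\end{aligned}\tag{B.3}$$

Definition (2.5) also gives

$$\partial_{q_i}\rho_q(z)X=[E_i,\mathfrak m_q(z)X].\tag{B.4}$$

Now assign the spectral parameters $z,a,b$ to the three tensor components in (4.5), multiply by $X_2Y_3$ and take ${\rm tr}_{23}$. The first term of (4.5) becomes the l.h.s. of (B.3). By (B.2) and (B.4), the other five terms become minus the five terms on the r.h.s. of (B.3), in the same order. Hence $\mathcal C=0$, in agreement with [17].
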